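\documentclass[letterpaper,12pt]{article}
\usepackage{mathptmx}
\usepackage[authoryear,comma]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\pa}{\operatorname{pa}}

\title{Markov equivalence preserves generic identifiability
of discrete Bayesian networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a Bayesian network has hidden variables, several choices of parameters may
explain one observable distribution. Allman, Rhodes, Stanghellini and Valtorta
showed that, for fixed finite state spaces, a parameterization which is
generically $k$-to-one remains so when the DAG is replaced by a Markov
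equivalent one. Their proof rests on Chickering's theorem on edge reversals. We
give a short proof that needs no combinatorial description of Markov
equivalence and no change of parameters. A single polynomial in the observable
distribution, obtained as the constant term of an algebraic relation, accounts
for the exceptional parameters of both DAGs.
\end{abstract}

\section{Introduction}

A Bayesian network builds a joint distribution from conditional probability
tables, one at each node of a directed acyclic graph (DAG). Different DAGs can
impose the same conditional independence statements, and are then called Markov
equivalent \citep{Lauritzen96}. If some variables are hidden, data inform us
only about a margin of the joint distribution, and one asks how many choices of
tables are consistent with that margin. Since degenerate tables behave badly,
the question is usually posed for generic parameters \citep{AMR09}.

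The main general theorem of \citet{ARSV15} is that a finite answer to this
question is shared by all DAGs in a Markov equivalence class. They use it,
together with separate recovery procedures for two particular DAGs, to catalog
small binary models. In this paper we give a simpler proof of that theorem
(Theorem~1 in the arXiv version, to which our comments refer). The recovery
procedures are logically independent of it, and we do not revisit them.

\medskip

The original proof begins with the theorem of \citet{Chickering95} that
equivalent DAGs are joined by a sequence of reversals of covered edges. It
constructs a rational change of parameters for each reversal, composes these
maps, and carries a generic set from one parameter space to the other. It also
needs to know that the fibers meeting an exceptional set together lie in a
proper algebraic set, which is stated there without proof.

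We instead count joint distributions. The two DAGs have the same joint
distributions, and a strictly positive one determines its tables on either DAG.
It is therefore enough to show that a generic observable distribution is the
margin of positive joint distributions only, and this can be checked on the
first DAG alone. Chickering's theorem, the edge reversals and the transport of
generic sets all drop out. What remains is one elementary lemma on polynomial
maps, which we prove in full and which also supplies the statement just
mentioned.

\medskip

The closest later work we know is that of \citet{LDH16}. For Gaussian models
with one latent source, they show that generic finiteness of fibers is
preserved by Markov equivalence; that result does not address the number of
points in a fiber. Two standard tools used in their paper also appear here: the
inverse of the parameterization without hidden variables, and the link between
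finite fibers and the rank of the Jacobian. Passing to the constant term of an
algebraic relation is a classical step in commutative algebra, and defining a
generic set by pulling back a polynomial is also familiar; see, for instance,
\citet{APOL26}. We claim novelty only for the way these tools are combined.

Section~\ref{sec:defs} fixes notation and recalls two textbook facts about DAG
models. The proof is in Section~\ref{sec:markov}.

\section{Discrete DAG models and their fibers}\label{sec:defs}

Let $\G$ be a DAG whose node set $V=O\sqcup H$ is divided into observable and
hidden nodes, and let the variable $X_v$ at node $v$ have $n_v<\infty$ states.
A parameter $\theta$ consists of a conditional probability table
$\theta_v(x_v\mid x_{\pa(v)})$ for each $v$, where $\pa(v)$ is the set of
parents of $v$. Zero entries are allowed. By omitting the last entry of each
row, we regard the parameter space $\Theta$ as a subset of some $\RR^L$ with
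nonempty interior. The joint and observable distributions are given by the
polynomial maps
\[
\phi(\theta)(x)=\prod_{v\in V}\theta_v(x_v\mid x_{\pa(v)}),
\qquad \phi^+=\sigma\circ\phi,
\]
where $\sigma$ sums over the states of the hidden variables.

A property holds \emph{generically} if it holds outside a proper algebraic
subset of $\Theta$. Equivalently, there is a nonzero polynomial $e$ such that
the property holds at every $\theta\in\Theta$ with $e(\theta)\ne0$. As $\Theta$
has interior points, a polynomial is nonzero exactly when it is nonzero
somewhere on $\Theta$.

The \emph{fiber} through $\theta$ is the set of all $\theta'\in\Theta$ with
$\phi^+(\theta')=\phi^+(\theta)$. We call $\phi^+$ \emph{generically
$k$-to-one} if the fiber through a generic $\theta$ has exactly $k$ points. The
finite group $\Gamma=\prod_{v\in H}S_{n_v}$ acts on parameters and on joint
distributions by renaming hidden states, with
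$\phi(\gamma\theta)=\gamma\phi(\theta)$ and $\sigma(\gamma P)=\sigma(P)$. The
parameters are \emph{generically identifiable up to label swapping} if the
fiber through a generic $\theta$ is a single $\Gamma$-orbit.

\medskip

We need two standard facts, neither of which involves hidden variables.

\begin{enumerate}
\item[(A)] \emph{The set $\phi(\Theta)$ consists of all distributions, positive
or not, that satisfy the conditional independence statements given by
d-separation in $\G$.} This is the factorization theorem
\citep[Proposition~3.25 and Theorem~3.27]{Lauritzen96}.

\item[(B)] \emph{A strictly positive $P\in\phi(\Theta)$ has only one preimage
under $\phi$.} Indeed, let $P=\phi(\theta)$ and order the nodes so that parents
precede children. Summing out the nodes after $v$, last first, and then the
earlier nodes that are not parents of $v$, gives
\begin{equation}\label{eq:cond}
\theta_v(x_v\mid x_{\pa(v)})=P(x_v,x_{\pa(v)})\,/\,P(x_{\pa(v)}).
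\end{equation}
\end{enumerate}

\section{Markov equivalence and generic fibers}\label{sec:markov}

Let $\G_1$ and $\G_2$ have the same observable nodes, hidden nodes and state
spaces, and use subscripts to distinguish their parameter spaces and maps. The
DAGs are \emph{Markov equivalent} if they have the same d-separations on $V$.
By (A), they then have a common set of joint distributions,
\[
\M=\phi_1(\Theta_1)=\phi_2(\Theta_2).
\]

The difficulty lies with the members of $\M$ that have zero entries. As
\citet{ARSV15} illustrate, one of these may have a unique preimage for $\G_1$
and infinitely many for $\G_2$. Taking $\theta$ generic does not by itself
remove the problem, since other points of its fiber may be degenerate. For the
DAG $0\to1$ with $X_0$ hidden and binary, for example, every fiber contains a
point at which $X_0$ is constant. The fibers in this example are infinite, and
it is the finiteness in the following theorem that rules out such behavior.

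\begin{thm}[\citealp{ARSV15}]\label{thm:main}
Let $\G_1$ and $\G_2$ be Markov equivalent DAGs, with any set of hidden nodes
and fixed finite state spaces.
\begin{enumerate}
\item[(a)] For each $k\in\mathbb N$, if $\phi_1^+$ is generically $k$-to-one,
then so is $\phi_2^+$.
\item[(b)] If the parameters for $\G_1$ are generically identifiable up to
label swapping, then so are those for $\G_2$.
\end{enumerate}
\end{thm}

The proof uses one lemma, which lets us keep an entire fiber away from the
zeros of a polynomial by imposing one condition on its image.

\begin{lem}\label{lem:multiple}
Let $f:\RR^L\to\RR^m$ be a polynomial map whose restriction to some nonempty
open set $U$ has finite fibers. For every nonzero polynomial $q$ on $\RR^L$
there is a polynomial $h$ on $\RR^m$ such that $h\circ f$ is nonzero and
divisible by $q$.
\end{lem}

\begin{proof}
Take a point of $U$ where the Jacobian of $f$ has its largest rank $r$. The
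rank is $r$ nearby, so by the constant rank theorem the fiber through this
point contains a manifold of dimension $L-r$ in $U$. Hence $r=L$, and some $L$
coordinates $g=(g_1,\dots,g_L)$ of $f$ have an invertible Jacobian there. The
image of $g$ thus contains a nonempty open set, so $p(g)\ne0$ for every nonzero
polynomial $p$ in $L$ variables.

Any $L+1$ polynomials in $L$ variables are algebraically dependent. For
$g_1,\dots,g_L,q$ this gives an identity
\[
h_0(g)+h_1(g)\,q+\dots+h_d(g)\,q^d=0,
\]
with polynomials $h_j$ not all zero. After cancelling a power of $q$ we may
assume $h_0\ne0$. Then $h_0(g)$ is nonzero and divisible by $q$, so we take
$h=h_0$, viewed as a polynomial on $\RR^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a nonzero polynomial $e$ such that, whenever $\theta\in\Theta_1$ and
$e(\theta)\ne0$, the fiber through $\theta$ has $k$ points in case (a), or is
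one orbit in case (b). In both cases these fibers are finite. Put
\[
q(\theta)=e(\theta)\prod_x\phi_1(\theta)(x),
\]
with $x$ running over all joint states. No factor is the zero polynomial, since
uniform tables give a positive distribution. Apply Lemma~\ref{lem:multiple} to
$\phi_1^+$ and $q$, with $U$ the set of interior points of $\Theta_1$ where
$e\ne0$. The resulting $h$ is nonzero somewhere on
$\phi_1^+(\Theta_1)=\sigma(\M)=\phi_2^+(\Theta_2)$. Thus $h\circ\phi_2^+$ is a
nonzero polynomial, and it suffices to treat the fiber over a point
$y\in\sigma(\M)$ with $h(y)\ne0$.

Let $F_i=\{\theta\in\Theta_i:\phi_i^+(\theta)=y\}$ and
$\M_y=\{P\in\M:\sigma(P)=y\}$. Since $\phi_i(\Theta_i)=\M$, both maps
\[
F_1\ \xrightarrow{\ \phi_1\ }\ \M_y\ \xleftarrow{\ \phi_2\ }\ F_2
\]
are onto. As $q$ divides $h\circ\phi_1^+$ and $h(y)\ne0$, the polynomial $q$
has no zero on $F_1$. Hence $F_1$ has $k$ points in case (a) and is one orbit
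in case (b), and every member of $\M_y$ is strictly positive. By (B), both maps
are therefore bijections. They commute with $\Gamma$, so $F_2$ also has $k$
points, or is one orbit, respectively.
\end{proof}

\begin{rem}
One might read ``generically $k$-to-one'' as saying that the
\emph{restriction} of $\phi^+$ to the complement of a proper algebraic set $E$
is $k$-to-one. The proof covers this reading too. With $e$ chosen to vanish on
$E$, the set $F_1$ misses $E$, so it is a fiber of the restriction. Moreover,
the generic set $\{h\circ\phi_2^+\ne0\}$ is a union of whole fibers, so the
conclusion holds in both senses.
\end{rem}

\begin{rem}
The rational change of parameters in Lemma~2 of \citet{ARSV15} was not needed,
but it too can be had without edge reversals. Let $S_i\subseteq\Theta_i$ be the
generic set on which $\phi_i(\theta)$ is strictly positive. By (A) and (B),
$\phi_2^{-1}\circ\phi_1$ is a bijection from $S_1$ to $S_2$. By
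\eqref{eq:cond}, this map and its inverse are rational, with denominators that
do not vanish on these sets.
\end{rem}

\section{Conclusion}

The invariance of generic identifiability under Markov equivalence does not
depend on knowing how equivalent DAGs are related as graphs. It follows from
the equality of their sets of joint distributions, the uniqueness of
conditional probabilities for a positive distribution, and one algebraic
relation.

The same proof gives slightly more. It requires only that generic fibers of
$\phi_1^+$ be finite, and then matches the two fibers over a generic observable
distribution even if their size varies from one region to another. In addition,
part (a) uses nothing about $\sigma$ except that it is polynomial. It thus
remains valid for other observation schemes, such as recording only a
coarsening of the states of a variable, or only several separate margins.

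\end{document}
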